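\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
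\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Reduction of orbits and Lusztig strata over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a connected component of a possibly non-connected reductive group, and let $\bD$ be its model over $\Z$. We prove that the Lusztig strata in all characteristics are the fibers of locally closed subschemes of $\bD$, faithfully flat over $\Z$. These subschemes are exactly the connected components of the loci on which the dimension of the conjugacy class is constant. It follows that the dimension of a stratum does not depend on the characteristic. We also show that Lusztig's conjecture that superstrata are locally closed fails in type $B_4$.
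\end{abstract}

\section*{Introduction}

Let $G$ be a reductive algebraic group over an algebraically closed field $\K$, let $D$ be one of its connected components, and let $W^D$ be the subgroup of the Weyl group fixed by $D$. Combining Springer representations with truncated induction, G.~Lusztig constructed a map $E:D\to\Irr(W^D)$, in \cite{L15} for $D=G^{\circ}$ and in \cite{L21} in general. Its fibers are called strata. Each stratum consists of $G^{\circ}$-orbits of one dimension, and the set indexing the strata does not depend on $\K$.

G.~Carnovale proved that the strata of $G^{\circ}$ are locally closed, first in good characteristic \cite{Ca1} and then in any characteristic \cite{Ca2}. M.~Costa Cesari \cite{CC} proved the same for every $D$, by describing the regular closures of Jordan classes. These results concern one field at a time. Over a field a stratum can be disconnected, and they do not say geometrically why its different pieces belong together, or how the strata with the same label in different characteristics are related.

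We answer both questions by working over $\Z$. The variety $D$ comes by base change from a smooth $\Z$-scheme $\bD$. Let $\bD_{(n)}$ be the set of points of $\bD$, in all characteristics, whose orbit has dimension $n$. Our main result, Theorem \ref{main}, is the following.
\begin{itemize}
\item The strata with a given label $\rho$ are the geometric fibers of one locally closed subset $\bX_\rho$ of $\bD$, and \emph{the sets $\bX_\rho$ are precisely the connected components of the sets $\bD_{(n)}$}.
\item Each $\bX_\rho$, with its reduced structure, is faithfully flat over $\Z$, and all its fibers have the same dimension.
\item In characteristic zero, two orbits with semisimple parts of finite order lie in the same stratum if and only if they are joined by a chain of congruences modulo primes.
\end{itemize}
Restricting local closedness to one fiber gives back the theorems of \cite{Ca2,CC}. The first statement also defines the strata using only the dimension of conjugacy classes, with no representation theory. On the way we show that every orbit over $\overline{\mathbb F}_p$ lifts to an orbit of the same dimension in characteristic zero, also when $p$ is bad.

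Another extension of local closedness was conjectured by Lusztig, see \cite[0.5]{L26}: the superstrata, which are the preimages under $E$ of the families of the Weyl group, should be locally closed. We show that this is false for $SO(9)$, in every characteristic.

Local closedness over $\Z$ is proved by realizing $E(g)$ as a space of intersection polynomials on the variety of Borel subgroups normalized by $g$. For $D=G^{\circ}$ this realization is a form of \cite[2.2]{L15}, and the idea of realizing Springer representations by polynomials attached to irreducible components goes back to A.~Joseph and R.~Hotta \cite{Jo,Ho}. Connectedness and flatness rely in addition on Lusztig's case by case comparison of the characteristics, recalled in (E5) and (E6) below. In \cite[2.5]{L15} that comparison is used to glue the sets of unipotent classes in different characteristics combinatorially, and our theorem shows that this gluing takes place inside $\bD$. For connected groups and good residue characteristics, flatness results for loci of constant centralizer dimension were obtained by S.~Cotner \cite{Co}. Here the bad primes cannot be left out, see Subsection \ref{forms}.

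The first section studies the behaviour of $E$ under specialization and introduces the reduction of an orbit modulo a prime. The second section compares orbits by means of their reductions and contains the main theorem. In the last section we work out a small non-connected example and give the counterexample on superstrata.

\section*{Notation}

Let $G$ be a reductive group over an algebraically closed field $\K$, not necessarily connected, and let $D$ be a connected component of $G$. We use the following notation.
\begin{itemize}
\item $G^{\circ}$ is the identity component of $G$. An orbit is a $G^{\circ}$-orbit for conjugation, unless another group is specified.
\item $g=g_sg_u$ is the Jordan decomposition of $g$, $G^g$ is its centralizer, and $G^{g\circ}=(G^g)^{\circ}$.
\item $\B$ is the variety of Borel subgroups of $G^{\circ}$, $\B_g$ is the subvariety of those normalized by $g$, and $d(g)=\dim\B_g$.
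\item $W$ is the Weyl group, $\Lambda$ is the character group of the abstract maximal torus, and $\mathcal L_\lambda$ is the line bundle on $\B$ attached to $\lambda\in\Lambda$.
\item $\sigma$ is the automorphism of $W$ and $\Lambda$ defined by $D$, and $W^D=W^\sigma$. We put $\fa=\Lambda_\Q/(1-\sigma)\Lambda_\Q$. This is the sum of the reflection representation of $W^D$ and a trivial representation.
\item For $\rho\in\Irr(W^D)$, $b_\rho$ is the least degree in which $\rho$ occurs in the ring $\Q[\fa]$ of polynomial functions on $\fa$. We call $\rho$ good if it occurs once in that degree. Representations of Weyl groups are defined over $\Q$ and self-dual, so we do not specify their field of coefficients.
\item $H^*$ denotes cohomology with coefficients in $\Ql$, with $l$ invertible in $\K$. Tate twists are ignored.
\end{itemize}

\section{Specialization of orbits}

In this section we describe $E$ by intersection numbers and deduce that it is locally constant in families of orbits of constant dimension. We then study the reduction of orbits modulo a prime.

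\subsection{Preliminaries on the map $E$}

We list the results on $E$ that will be used.

\begin{enumerate}[(E1)]
\item \cite[1.2]{L21}. Let $\widetilde D=\{(g,B)\in D\times\B\mid B\in\B_g\}$ and let $\pi:\widetilde D\to D$ be the projection. Let ${}^*D$ be the set of $g\in D$ that normalize a Borel subgroup and a maximal torus $T$ of it with $G^{g_s\circ}\subset T$. It is open and dense. Over ${}^*D$ the map $\pi$ is a principal $W^D$-covering, and $w\in W^D$ sends $(g,B)$ to a pair $(g,B')$ with $(B,B')$ in relative position $w$. This action extends to an action on $\pi_!\Ql$. Hence $W^D$ acts on $H^*(\widetilde D)$ and on each $H^*(\B_g)$, compatibly with restriction.

\item (Springer correspondence, \cite[1.3]{L21}, \cite[8.2]{L04}.) If $u\in D$ is unipotent, $E(u)$ is the irreducible representation attached to the orbit of $u$ and the trivial local system. Thus $E(u)$ is the space of $(G^{\circ})^u$-invariants in $H^{2d(u)}(\B_u)$, and distinct unipotent orbits in $D$ give distinct representations.

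\item \cite[1.6, 1.9, 1.16]{L21}. Let $g=su\in D$, with $s=g_s$ and $u=g_u$. Put $H=G^{s\circ}$ and $D'=Hg$, and let $W'$ and $\B'$ be the Weyl group and the flag variety of $H$. Let $E'(g)\in\Irr(W'^{D'})$ be the representation attached by (E2) to $u\in G^s$. It is good, and $b_{E'(g)}=\dim\B'_u$. The group $W'^{D'}$ embeds in $W^D$, and $E(g)=j_{W'^{D'}}^{W^D}E'(g)$. Here the truncated induction $j$ of \cite{LS} is the irreducible $W^D$-module generated by the copy of $E'(g)$ in the polynomials of degree $b_{E'(g)}$. It preserves $b$.

\item \cite[1.16]{L21}. There is an integer $\rk_D(G)$, which equals $\rk_{D'}(G^s)$ in the situation of (E3), such that
$$\dim G^{\circ}\cdot g=\dim G^{\circ}-\rk_D(G)-2b_{E(g)}\qquad\text{for all }g\in D.$$
Taking $g\in{}^*D$ shows that $\rk_D(G)=\dim\fa$.

\item \cite[Theorem 1.15]{L21}. The image of $E$ depends only on $(W,\sigma)$. In particular it is independent of $\K$.

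\item \cite[1.5, 2.5]{L15}. Fix the root system of a connected simple group, and let $\cS^p$ be the set of the $E(u)$, with $u$ unipotent, in characteristic $p\geq0$. Then $\cS^p=\cS^0$, except when $p=2$ and the type is $B_n$, $C_n$ ($n\ge2$), $D_n$ ($n\geq 4$), $F_4$, $E_7$ or $E_8$, and when $p=3$ and the type is $G_2$ or $E_8$. For distinct primes $p,q$ one has $\cS^p\cap\cS^q=\cS^0$. For a connected reductive group, $\cS^p$ is the product of the corresponding sets for the simple factors.
\end{enumerate}

\subsection{Intersection polynomials}

Let $Y\subset\B$ be a closed irreducible subvariety of dimension $d$. The intersection number
$$f_Y(\lambda)=(\mathcal L_\lambda^{\,d}\cdot Y)$$
is a homogeneous polynomial of degree $d$ in $\lambda$. It is non-zero because some $\mathcal L_\lambda$ is ample. If $Y\subset\B_g$ with $g\in D$, then $g$ acts trivially on $Y$, so $\mathcal L_\lambda$ and $\mathcal L_{\sigma\lambda}$ have isomorphic restrictions to $Y$. Hence $f_Y\in\Q[\fa]$. We set
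$$V(g)=\operatorname{span}_\Q\{f_Y\mid Y\text{ an irreducible component of }\B_g,\ \dim Y=d(g)\}.$$
This subspace of $\Q[\fa]$ does not change if $\K$ is replaced by a larger algebraically closed field. Our aim is to show that it affords $E(g)$.

\begin{lemma}\label{injective}
The restriction map $H^*(\widetilde D)\to H^*(\pi^{-1}({}^*D))$ is injective.
\end{lemma}
\begin{proof}
Choose a Borel subgroup $B$, a maximal torus $T\subset B$, and $h\in D$ normalizing both. Put $T_1=T^{h\circ}$. Consider the maps
$$G^{\circ}/T_1\times T_1h=G^{\circ}\times^{T_1}T_1h\xrightarrow{\ \alpha\ }G^{\circ}\times^TTh\xrightarrow{\ \beta\ }G^{\circ}\times^BBh=\widetilde D.$$
The map $\beta$ is the composite of a section of the affine space bundle $G^{\circ}\times^TBh\to G^{\circ}\times^TTh$ with the affine space bundle $G^{\circ}\times^TBh\to G^{\circ}\times^BBh$. So $\beta^*$ is an isomorphism. The map $\alpha$ is induced by
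$$T/T_1\times T_1h\to Th,\qquad (tT_1,y)\mapsto tyt^{-1},$$
which is a translate of an isogeny of tori, since $h$ acts on $T$ with finite order. So $\alpha$ is finite, flat and surjective, and $\alpha^*$ is injective.

The preimage of $\pi^{-1}({}^*D)$ under $\beta\alpha$ is $G^{\circ}/T_1\times N$, where $N={}^*D\cap T_1h$. The open set $N$ is non-empty, because ${}^*D$ meets $Th$ and every element of $Th$ is $T$-conjugate into $T_1h$. By the K\"unneth formula it suffices to show that the cohomology of a torus injects into that of any non-empty open subset.

Let $x_1,\dots,x_r$ be coordinates on the torus and put $F=\K((x_1))\cdots((x_r))$. The natural map from $\Spec F$ to the torus factors through every non-empty open subset. It induces an isomorphism on cohomology with coefficients in $\Z/l^m$, since both sides are the exterior algebra on the Kummer classes of the $x_i$. Passing to the limit over $m$ gives the claim.
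\end{proof}

\begin{proposition}\label{polynomials}
For every $g\in D$, the space $V(g)$ is an irreducible $W^D$-submodule of $\Q[\fa]$ isomorphic to $E(g)$. Moreover $d(g)=b_{E(g)}$.
\end{proposition}
\begin{proof}
On the variety of pairs of Borel subgroups in relative position $w$ there is a standard isomorphism
\begin{equation}\label{position}
\mathrm{pr}_2^*\mathcal L_\lambda\cong\mathrm{pr}_1^*\mathcal L_{w\lambda}.
\end{equation}
Let $c:\operatorname{Sym}(\Lambda\otimes\Ql)\to H^*(\widetilde D)$ be the algebra map sending $\lambda$ to the first Chern class of the pull-back of $\mathcal L_\lambda$. By (E1) and (\ref{position}), $c$ becomes $W^D$-equivariant after restriction to $\pi^{-1}({}^*D)$. By Lemma \ref{injective}, $c$ itself is equivariant.

Suppose first that $g=u$ is unipotent, and put $d=d(u)$. Restricting $c$ gives an equivariant map
$$c_u:\operatorname{Sym}^d(\Lambda\otimes\Ql)\to H^{2d}(\B_u).$$
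The dual of $H^{2d}(\B_u)$ has a basis given by the $d$-dimensional components $Y$, and the transpose of $c_u$ sends $Y$ to $f_Y$. In particular $c_u\neq0$. The image of $c_u$ comes from $H^{2d}(\B)$, on which $G^{\circ}$ acts trivially, so it consists of $(G^{\circ})^u$-invariants. By (E2) this image is $E(u)$. Therefore $V(u)\cong E(u)^*\cong E(u)$.

Now let $g=su$ be arbitrary. We use the notation of (E3), and write $\Lambda'$ and $\fa'$ for the objects attached to $(G^s,D')$. The following facts are in \cite[1.4--1.6]{L21}.
\begin{itemize}
\item For each irreducible component $Z$ of $\B_s$, the map $B\mapsto B\cap H$ is an $H$-equivariant isomorphism $t_Z:Z\to\B'$. In particular these components are disjoint.
\item The set $\mathcal Z$ of $g$-stable components is non-empty. For $Z\in\mathcal Z$, the embedding $\tau_Z:W'^{D'}\to W^D$ takes the relative position of $(B_1',B_2')$ to that of $(t_Z^{-1}B_1',t_Z^{-1}B_2')$.
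\item For $Z,Z'\in\mathcal Z$, the relative position $w_{Z,Z'}$ of $(t_Z^{-1}B',t_{Z'}^{-1}B')$ is independent of $B'\in\B'$ and lies in $W^D$.
\end{itemize}
It follows that
$$\B_g=\bigsqcup_{Z\in\mathcal Z}t_Z^{-1}(\B'_u),$$
and so $d(g)=\dim\B'_u=b_{E(g)}$ by (E3).

For $Z\in\mathcal Z$, restriction of characters from $B\in Z$ to $B\cap H$ is a surjection $r_Z:\Lambda\to\Lambda'$. It commutes with the action of $g$, and the pull-back of $\mathcal L_\lambda$ under $t_Z^{-1}$ is the line bundle attached to $r_Z\lambda$. The induced map $r_Z:\fa\to\fa'$ is an isomorphism, because the two dimensions agree by (E4). We have
$$r_Z\circ\tau_Z(w')=w'\circ r_Z,\qquad r_{Z'}=r_Z\circ w_{Z,Z'}.$$
Fix $Z\in\mathcal Z$, and let $V'\subset\Q[\fa']$ be the space attached to $u\in G^s$. By the unipotent case, $V'\cong E'(g)$. The decomposition of $\B_g$ gives
\begin{equation}\label{span}
V(g)=\operatorname{span}\{f\circ r_Z\circ w_{Z,Z'}\mid f\in V',\ Z'\in\mathcal Z\}.
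\end{equation}

We claim that every $w\in W^D$ has the form $\tau_Z(w')w_{Z,Z'}$ with $w'\in W'^{D'}$ and $Z'\in\mathcal Z$. Choose $B'\in\B'$, a maximal torus $T'\subset B'$, and $h\in Hg$ normalizing both. By \cite[1.4]{L21}, the centralizer $T$ of $T'$ in $G^{\circ}$ is the unique maximal torus containing $T'$. Both $h$ and $s$ normalize $T$ and $B=t_Z^{-1}B'$. Let $B_w$ be the Borel subgroup containing $T$ such that $(B,B_w)$ is in relative position $w$. The images of $h$ and $s$ in $G/G^{\circ}$ are powers of the image of $g$, so they fix $w$. Hence $h$ and $s$ normalize $B_w$. Thus $B_w$ lies in an $h$-stable component $Z'$ of $\B_s$, and $Z'\in\mathcal Z$. The relative position $w'$ of $(B',B_w\cap H)$ is fixed by $h$, so $w'\in W'^{D'}$. The three Borel subgroups $B$, $t_Z^{-1}(B_w\cap H)$ and $B_w$ contain $T$, whence $w=\tau_Z(w')w_{Z,Z'}$.

Since $V'$ is $W'^{D'}$-stable, the claim and (\ref{span}) show that $V(g)$ is the $W^D$-module generated by $V'\circ r_Z$. The latter is a copy of $E'(g)$ in degree $b_{E'(g)}$. By (E3), $V(g)\cong E(g)$.
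\end{proof}

\subsection{The model over $\Z$}

From now on $\bG^{\circ}$ is a pinned split connected reductive group scheme over $\Z$, with maximal torus $\bT$ and Borel subgroup $\bB=\bT\bU$, and $\sigma$ is an automorphism of finite order $e$ preserving the pinning. We set
$$\bG=\bG^{\circ}\rtimes\langle\sigma\rangle,\qquad\bD=\bG^{\circ}\sigma.$$
Base change to a ring is indicated by a subscript.

\begin{remark}\label{model}
Every pair $(G,D)$ over $\K$ is covered by this setting. Fix a pinning of $G^{\circ}$ and choose $h\in D$ preserving it. A power of $h$ lies in $G^{\circ}$ and is then central in $G^{\circ}$. So conjugation by $h$ is a pinned automorphism $\sigma$ of finite order. The map $xh\mapsto x\sigma$ is a $G^{\circ}$-equivariant isomorphism $D\to\bD_\K$ which preserves the varieties $\B_g$. By Proposition \ref{polynomials} it preserves $E$.
\end{remark}

For a point $x$ of the scheme $\bD$, we define $d(x)$, $V(x)\subset\Q[\fa]$ and $E(x)\in\Irr(W^\sigma)$ by choosing any geometric point above $x$. Let $\bD_{(n)}$ be the set of points for which the orbit of such a geometric point has dimension $n$. By (E4) and Proposition \ref{polynomials}, this is the set where
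\begin{equation}\label{dimension}
n=\dim\bG^{\circ}_\Q-\dim\fa-2d(x).
\end{equation}
The function $d$ is the fiber dimension of a proper morphism to $\bD$, so it is upper semicontinuous. Hence $\bD_{(n)}$ is locally closed.

\begin{proposition}\label{constant}
If $x,y\in\bD_{(n)}$ and $y$ is a specialization of $x$, then $E(x)=E(y)$. Consequently $E$ is locally constant on $\bD_{(n)}$.
\end{proposition}
\begin{proof}
Put $d=d(x)=d(y)$. There are a discrete valuation ring $O$ and a point $g\in\bD(O)$ taking the generic point of $\Spec O$ to $x$ and the closed point to $y$ \cite[II, 7.1.9]{EGA}. The fixed points of $g$ form a closed subscheme $\B_g$ of the flag scheme over $O$. After enlarging $O$, we may assume that the reduced irreducible components of the geometric generic fiber of $\B_g$ are defined over the fraction field of $O$.

Let $Y$ be such a component, of dimension $d$. Its closure is flat and projective over $O$ and lies in $\B_g$. The cycle of the geometric special fiber of this closure is a sum $\sum m_iY_i$ of $d$-dimensional subvarieties of $\B_y$. Since $\dim\B_y=d$, the $Y_i$ are components of $\B_y$. Intersection numbers of line bundles are constant in flat projective families, so $f_Y=\sum m_if_{Y_i}$. Thus $V(x)\subset V(y)$, and Proposition \ref{polynomials} gives $E(x)=E(y)$.

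It follows that $E$ is constant on each irreducible component of $\bD_{(n)}$. There are finitely many components, so $E$ is locally constant.
\end{proof}

\subsection{Reduction modulo a prime}

Let $\Omega=\overline\Q$ and let $A\subset\Omega$ be the ring of all algebraic integers. For a maximal ideal $\fp$ of $A$ we write $R=A_\fp$, $k=A/\fp$, and $p$ for the characteristic of $k$. Then $R$ is a strictly henselian valuation ring of rank one, $k\cong\overline{\mathbb F}_p$, and the group $R^\times$ is divisible. The image of $x\in\bG(R)$ in $\bG(k)$ is denoted by $\bar x$. An element $s$ of finite order is written $s=s_ps_{p'}$, where $s_p$ and $s_{p'}$ are powers of $s$, of order a power of $p$ and prime to $p$ respectively.

We use the following fact \cite[IV, 14.3.10]{EGA}.
\begin{itemize}
\item[$(*)$] If $Y\subset\bD_\Omega$ is an irreducible subvariety, the special fiber of its closure in $\bD_R$ is empty or of pure dimension $\dim Y$.
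\end{itemize}

\begin{definition}\label{def}
Let $\OO\subset\bD_\Omega$ be an orbit.
\begin{enumerate}[(a)]
\item An orbit $\OO'\subset\bD_k$ is a \emph{reduction} of $\OO$ at $\fp$ if it lies in the closure of $\OO$ in $\bD_R$ and $\dim\OO'=\dim\OO$.
\item $\OO$ is a \emph{torsion orbit} if the semisimple parts of its elements have finite order. It is \emph{$p$-primary} if this order is a power of $p$.
\item Two torsion orbits are \emph{congruent} at $\fp$ if they have a common reduction at $\fp$. They are \emph{linked} if they are joined by a finite chain of congruences, at primes which may vary along the chain.
\end{enumerate}
\end{definition}

By Proposition \ref{constant}, $E$ takes the same value on an orbit and on its reductions. Hence it takes the same value on linked orbits.

Let $\bT_1$ be the subtorus of $\bT$ generated by the $\sigma$-fixed cocharacters, and let $\bT_2$ be the subtorus $(1-\sigma)\bT$. Over an algebraically closed field we have $\bT=\bT_1\bT_2$, and a semisimple element normalizes a Borel subgroup and a maximal torus of it \cite[7.5]{St}. So every semisimple element of $\bD$ is conjugate to some $t\sigma$ with $t\in\bT_1$. If it has finite order, so has $t$. In particular a torsion orbit in $\bD_\Omega$ contains an element whose semisimple part is $s=t\sigma$ with $t\in\bT_1(A)$.

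\begin{lemma}\label{reduction}
Let $\OO$ be a torsion orbit and let $s$ be as above. Let $F$ be the special fiber of the closure of $\OO$ in $\bD_R$. Then $F$ is non-empty, and each of its irreducible components is the closure of a reduction of $\OO$. The semisimple part of every element of $F$ is conjugate to $\bar s_{p'}$. In particular, the reductions at $\fp$ of a $p$-primary orbit are unipotent.
\end{lemma}
\begin{proof}
The group $\bB_\Omega\cap\bG_\Omega^{s\circ}$ is a Borel subgroup of $\bG_\Omega^{s\circ}$, so $\OO$ contains an element $su$ with $u\in\bU(\Omega)$. The sum $\nu$ of the positive coroots is a $\sigma$-fixed cocharacter, so it centralizes $s$. Conjugating by $\nu(a)$, with $a\neq 0$ of large valuation, we may assume that $u\in\bU(R)$. Thus $F\neq\emptyset$.

The closed subscheme $s\bT_2\bU$ of $\bD_R$ is stable under conjugation by $\bB$. The conjugation map $\bG^{\circ}\times^{\bB}s\bT_2\bU\to\bD_R$ is proper, so its image is closed, and this image contains $\OO$. Hence every element of $F$ is conjugate into $\bar s\,\bT_2(k)\bU(k)$, and then into $\bar s\,\bU(k)$. The semisimple parts of the elements of $\bar s\,\bU(k)$ are all conjugate \cite[Proposition 1.8]{CC}, and the semisimple part of $\bar s$ is $\bar s_{p'}$.

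The set $F$ is $\bG^{\circ}_k$-stable because $\bG^{\circ}$ is flat. A reductive group has finitely many unipotent orbits \cite[1.15]{L03}. Applying this to the centralizer of $\bar s_{p'}$, we see that $F$ is a finite union of orbits. So each component of $F$ is the closure of an orbit, and by $(*)$ this orbit has dimension $\dim\OO$.
\end{proof}

\begin{lemma}\label{dense}
The torsion orbits of dimension $n$ are dense in the union of all orbits of dimension $n$ in $\bD_\Omega$.
\end{lemma}
\begin{proof}
Let $su\in\bD(\Omega)$ be a Jordan decomposition, let $H=\bG_\Omega^{s\circ}$, and let $S$ be the connected center of $H$. Then $u\in H$, and $s^N\in S$ for some $N>0$. The torus $S$ is divisible and commutes with $s$, so $s=zs_0$ with $z\in S$ and $s_0^N=1$. For every $z'\in S$ the centralizer of $z's_0$ contains $H$. By semicontinuity its identity component equals $H$ for all $z'$ in an open neighbourhood of $z$. For such $z'$ the orbit of $z's_0u$ has the same dimension as that of $su$. The elements of finite order are dense in $S$, and the lemma follows.
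\end{proof}

\begin{remark}\label{centralizer}
Let $s\in\bG(R)$ have finite order prime to $p$. The centralizer of $s$ in $\bG_R$ is smooth over $R$ \cite[A.8.10]{CGP}, and its fibers have reductive identity components. Hence its relative identity component $\bH$ is a reductive group scheme, open and closed in the centralizer \cite[3.1.3]{Con}. It is split, because $R$ is strictly henselian. Its fibers are $\bG_\Omega^{s\circ}$ and $\bG_k^{\bar s\circ}$. So $\bH$ comes from a split group over $\Z$, and the preceding results apply to it.
\end{remark}

The next lemma removes a prime from the order of the semisimple part.

\begin{lemma}\label{remove}
Let $\OO$ be a torsion orbit with semisimple part $s$, and suppose that $p$ does not divide $e$. Assume that $\cS^p=\cS^0$ for the root system of $\bG_\Omega^{s_{p'}\circ}$. Then $\OO$ is congruent at $\fp$ to an orbit with semisimple part $s_{p'}$.
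\end{lemma}
\begin{proof}
We may take $s=t\sigma$ with $t\in\bT_1(A)$. Let $\bH$ be attached to $s_{p'}$ as in Remark \ref{centralizer}. By Lemma \ref{reduction}, $\OO$ has a reduction $\OO'$ containing an element with Jordan decomposition $\bar s_{p'}v$. Since $p\nmid e$, we have $s_{p'}\in\bD$ and $v\in\bG^{\circ}_k$. The component group of the centralizer of $\bar s_{p'}$ in $\bG^{\circ}_k$ consists of semisimple elements \cite[1.4(a)]{L21}, so $v\in\bH_k$.

By assumption there is a unipotent $u\in\bH_\Omega$ with the same Springer representation as $v$. Any reduction of $\bH_\Omega\cdot u$ is a unipotent $\bH_k$-orbit with this Springer representation, so by (E2) it is $\bH_k\cdot v$. Therefore $\bar s_{p'}v$ lies in the closure of the orbit of $s_{p'}u$. The centralizers of these two elements have dimensions $\dim\bH_k^v$ and $\dim\bH_\Omega^u$, which are equal. Hence $\OO'$ is also a reduction of the orbit of $s_{p'}u$.
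\end{proof}

\section{Lusztig strata}

We show that the torsion orbits in a stratum are linked, and that every orbit in $\bD_k$ is a reduction. The main theorem follows from these two facts and Proposition \ref{constant}.

\subsection{Simple groups}

In this subsection $\bG^{\circ}$ is simple of adjoint type, so $e\in\{1,2,3\}$. We put
$$P=\begin{cases}\{3\}&\text{if $e=3$ or $\bG^{\circ}$ has type $G_2$,}\\ \{2,3\}&\text{if $\bG^{\circ}$ has type $E_8$,}\\ \{2\}&\text{otherwise.}\end{cases}$$

\begin{proposition}\label{simple}
The following statements hold.
\begin{enumerate}[(a)]
\item Every torsion orbit is linked to a $q$-primary orbit for some $q\in P$.
\item Two torsion orbits on which $E$ takes the same value are linked.
\item For every $\fp$, each unipotent orbit in $\bD_k$ is a reduction of a torsion orbit.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) By (E6), Lemma \ref{remove} applies to every prime $p\geq5$. So we may assume that the semisimple part $s$ has order $2^a3^b$. For any semisimple $s'\in\bD_\Omega$, the Weyl group of $\bG_\Omega^{s'\circ}$ is a subgroup of $W^\sigma$ generated by reflections of $\fa$, as we saw in the proof of Proposition \ref{polynomials}.

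Suppose $P=\{3\}$. Then $e$ is odd and $W^\sigma$ has order $12$. So the simple factors of $\bG_\Omega^{s_{2'}\circ}$ have type $A_1$, $A_2$ or $G_2$. By (E6), Lemma \ref{remove} applies with $p=2$, and it produces a $3$-primary orbit.

Suppose $P\neq\{3\}$. Then $3\nmid e$, and $W^\sigma$ is irreducible and not of type $G_2$. A product of two reflections of $W^\sigma$ therefore has order at most $4$, so $H=\bG_\Omega^{s_{3'}\circ}$ has no factor of type $G_2$. If $H$ has no factor of type $E_8$ either, Lemma \ref{remove} applies with $p=3$ and produces a $2$-primary orbit. If $H$ has a factor of type $E_8$, then $W^\sigma$ has type $E_8$: indeed reflection subgroups of classical Weyl groups have classical factors, and the other exceptional groups have smaller rank. In this case $H=\bG^{\circ}_\Omega$ has type $E_8$ and $s_{3'}=1$, so the orbit is already $3$-primary.

(b) By (a) we may assume that the two orbits are $q$-primary and $q'$-primary, with $q,q'\in P$. If $q=q'$, their reductions at a prime above $q$ are unipotent and have the same value of $E$. They coincide by (E2), so the orbits are congruent.

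If $q\neq q'$, the type is $E_8$. Reducing at $2$ and at $3$ shows that the common value of $E$ lies in $\cS^2\cap\cS^3=\cS^0$. So it is the value of $E$ on a unipotent orbit in $\bD_\Omega$. That orbit is both $2$-primary and $3$-primary, and by the first case it is congruent to each of the given orbits.

(c) Let $\rho$ be the value of $E$ on the given unipotent orbit. By Lemma \ref{reduction} and (E2), it suffices to find a $p$-primary orbit on which $E$ takes the value $\rho$. If $e=1$ and $\rho\in\cS^0$, a unipotent orbit will do, so we exclude this case.

By (E5), $E$ takes the value $\rho$ on $\bD_\Omega$. By Proposition \ref{constant} and Lemma \ref{dense} it does so on a torsion orbit, and by (a) on a $q$-primary orbit with $q\in P$. Since $\bD_k$ contains unipotent elements, $e$ is $1$ or $p$. If $e=p$, then $P=\{p\}$ and $q=p$. If $e=1$, then $\rho\in\cS^p\cap\cS^q$ and $\rho\notin\cS^0$, so $q=p$ by (E6).
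\end{proof}

\subsection{Reductive groups}

We return to an arbitrary pair $(\bG^{\circ},\sigma)$. Let $\bZ$ be the center of $\bG^{\circ}$, a diagonalizable group scheme. Let $\bD_{\ad}=\bG^{\circ}_{\ad}\sigma$, and let $\varphi:\bD\to\bD_{\ad}$ be the natural map. It preserves the varieties $\B_g$, and hence $d$ and $E$.

\begin{lemma}\label{center}
Let $\CC\subset(\bD_{\ad})_\Omega$ be a torsion orbit.
\begin{enumerate}[(a)]
\item There are torsion orbits above $\CC$, and any two of them are linked.
\item If $\CC'$ is a reduction of $\CC$ at $\fp$, every orbit above $\CC'$ is a reduction of a torsion orbit above $\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\bG_1$ be the derived group of $\bG^{\circ}$. The map $\bG_1\sigma\to\bD_{\ad}$ is finite and surjective. Choose $g\in\bG_1(\Omega)\sigma$ above a point of $\CC$. Its orbit $\OO$ is a torsion orbit, and the orbits above $\CC$ are the $z\OO$ with $z\in\bZ(\Omega)$.

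The orbit $z\OO$ depends only on $z$ modulo $(1-\sigma)\bZ(\Omega)$. If it is a torsion orbit, then $z\sigma(z)\cdots\sigma^{e-1}(z)$ has finite order. So $z$ has finite order modulo $(1-\sigma)\bZ(\Omega)$. The latter group is the product of a divisible group and a finite group, so we may choose $z$ of finite order. Conversely $z\OO$ is a torsion orbit whenever $z$ has finite order.

Such a $z$ is a product of elements of prime power order in $\bZ(A)$. An element of order a power of $p$ has trivial image in $\bZ(k)$. So translating a torsion orbit by it does not change the reductions at $\fp$, which exist by Lemma \ref{reduction}. Hence $z\OO$ is linked to $\OO$.

(b) Since $\bG_1\sigma\to\bD_{\ad}$ is finite, the closure of $\bG_1(\Omega)\cdot g$ over $R$ maps onto the closure of $\CC$. So the closure of $\OO$ contains an orbit $\OO'$ above $\CC'$. The function $d$ takes the same value on $\OO$, $\CC$, $\CC'$ and $\OO'$. By (\ref{dimension}), $\OO'$ is a reduction of $\OO$. Every orbit above $\CC'$ is a translate of $\OO'$ by an element of $\bZ(k)$. This element is the image of some $z\in\bZ(R)$ of finite order, and $\bar z\OO'$ is a reduction of $z\OO$.
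\end{proof}

The pair $(\bG^{\circ}_{\ad},\sigma)$ is a product of pairs of the form $(\bM^m,\sigma)$, where $\bM$ is simple of adjoint type and
$$\sigma(x_1,\dots,x_m)=(\tau(x_m),x_1,\dots,x_{m-1})$$
for a pinned automorphism $\tau$ of $\bM$. For such a pair consider the map
$$\bM^m\sigma\to\bM\tau,\qquad g=(x_1,\dots,x_m)\sigma\mapsto x_m\cdots x_1\tau,$$
which sends $g$ to the last component of $g^m$. It is a trivial fibration over $\Z$ with fiber $\bM^{m-1}$, and the orbits in $\bM^m\sigma$ are the preimages of the orbits in $\bM\tau$. So it identifies orbits, torsion orbits and reductions on the two sides. Projection to the last factor identifies the corresponding varieties $\B_g$ and spaces $V(g)$, so the map also preserves $E$.

In this way we obtain maps $\psi_i:\bD\to\bM_i\tau_i$, one for each $\sigma$-orbit of simple factors, with $W^\sigma=\prod_iW_i^{\tau_i}$. The intersection polynomial of a product of varieties is proportional to the product of their intersection polynomials. Hence
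\begin{equation}\label{product}
E(g)=\boxtimes_i\,E(\psi_i(g)).
\end{equation}
A product of closures of orbits is flat over $R$, so it is the closure of the product of the orbits. Thus a product of reductions at $\fp$ is a reduction of the product.

\begin{proposition}\label{linked}
Two torsion orbits in $\bD_\Omega$ on which $E$ takes the same value are linked.
\end{proposition}
\begin{proof}
By (\ref{product}) and Proposition \ref{simple}(b), their images in each $\bM_i\tau_i$ are linked. A congruence at $\fp$ in one factor gives a congruence in the product: we keep the orbits in the other factors fixed and choose any reductions of them at $\fp$, using Lemma \ref{reduction}. Changing one factor at a time, we see that the images in $\bD_{\ad}$ are linked.

By Lemma \ref{center}(b), each congruence in $\bD_{\ad}$ lifts to a congruence between torsion orbits in $\bD$. By Lemma \ref{center}(a), these lifts can be joined to each other and to the two given orbits.
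\end{proof}

\begin{proposition}\label{lifting}
For every $\fp$, each orbit in $\bD_k$ is a reduction of an orbit in $\bD_\Omega$.
\end{proposition}
\begin{proof}
Let $x\in\bD(k)$. Suppose first that all the $\psi_i(x)$ are unipotent. By Proposition \ref{simple}(c) and the discussion of products, the orbit of $\varphi(x)$ is a reduction of a torsion orbit. Lemma \ref{center}(b) gives the result in this case.

In general, write $v=x_u$. After conjugation we have $x_s=t_0\sigma^a$, where $\sigma^a$ has order prime to $p$ and $t_0$ is a $k$-point of the subtorus generated by the $\sigma^a$-fixed cocharacters. Lift $t_0$ to an $R$-point $t$ of this subtorus, of finite order prime to $p$. Then $s=t\sigma^a$ has finite order prime to $p$, and $\bar s=x_s$. Let $\bH$ be as in Remark \ref{centralizer}, and fix a pinning of $\bH$.

The centralizer of $s$ is smooth and $R$ is henselian, so $v$ lifts to an $R$-point $h$ of this centralizer. The map $\bH(R)\to\bH_{\ad}(R)$ is surjective, because the center of $\bH$ is diagonalizable, $R$ is local and $R^\times$ is divisible. After multiplying $h$ by an element of $\bH(R)$, we may thus assume that $h$ acts on $\bH$ by a pinned automorphism $\theta$. We still have $v\in\bH_k\bar h$. As in Remark \ref{model}, $\theta$ has finite order and $\bH h$ is $\bH$-equivariantly isomorphic to $\bH\theta$.

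Conjugation by $v$ is an automorphism of $\bH_k$ of order a power of $p$. So the first case applies to the pair $(\bH,\theta)$ and to the point of $\bH_k\theta$ corresponding to $v$. We obtain $y\in\bH(\Omega)h$ such that $v$ lies in the closure of $\bH_\Omega\cdot y$ and $\dim\bH_\Omega^y=\dim\bH_k^v$.

Then $sy\in\bD(\Omega)$, and $x=\bar sv$ lies in the closure of the orbit of $sy$. By semicontinuity, $\dim\bG_\Omega^{sy}\leq\dim\bG_k^x$. On the other hand $\bG_\Omega^{sy}$ contains $\bH_\Omega^y$, whose dimension is $\dim\bH_k^v=\dim\bG_k^x$. So the orbits of $sy$ and of $x$ have the same dimension.
\end{proof}

\subsection{Strata as connected components}

For $\rho$ in the image of $E$ we set
$$\bX_\rho=\{x\in\bD\mid E(x)=\rho\}.$$
For an algebraically closed field $\K$, the $\K$-points of $\bX_\rho$ form the stratum of $\bD_\K$ labelled by $\rho$.

\begin{theorem}\label{main}
Let $\bG^{\circ}$ be a split connected reductive group scheme over $\Z$, let $\sigma$ be a pinned automorphism of finite order, and let $\bD=\bG^{\circ}\sigma$.
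\begin{enumerate}[(a)]
\item The sets $\bX_\rho$ are locally closed in $\bD$. They are exactly the connected components of the sets $\bD_{(n)}$, and they remain connected after base change to $A$.
\item With its reduced structure, each $\bX_\rho$ is faithfully flat over $\Z$.
\item The dimension of $(\bX_\rho)_\K$ is the same for all algebraically closed fields $\K$.
\item Two torsion orbits in $\bD_\Omega$ lie in the same stratum if and only if they are linked.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (d) is Proposition \ref{linked} together with the observation after Definition \ref{def}.

(a) By (E4), $\bX_\rho\subset\bD_{(n)}$ for $n=\dim\bG^{\circ}_\Q-\dim\fa-2b_\rho$. By Proposition \ref{constant}, $\bX_\rho$ is open and closed in $\bD_{(n)}$. Hence it is locally closed in $\bD$, and it remains to prove connectedness.

Let $Y\subset(\bX_\rho)_A$ be the union of the torsion orbits in $(\bX_\rho)_\Omega$ and of all their reductions. The union of one orbit with its reductions is connected, since the orbit is irreducible and dense in it. By (d), $Y$ is connected.

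By Lemma \ref{dense}, the closure of $Y$ contains $(\bX_\rho)_\Omega$. By Propositions \ref{lifting} and \ref{constant}, the closure of $(\bX_\rho)_\Omega$ contains every closed point of $(\bX_\rho)_k$, for every $\fp$. So it contains $(\bX_\rho)_k$. Therefore $Y$ is dense in $(\bX_\rho)_A$. It follows that $(\bX_\rho)_A$ is connected, and so is its image $\bX_\rho$.

(b) We have just seen that the generic fiber of $\bX_\rho$ is dense. A reduced scheme with dense generic fiber has no $\Z$-torsion, so it is flat. The generic fiber contains a torsion orbit, and by Lemma \ref{reduction} every fiber is non-empty.

(c) It suffices to compare $\Omega$ and $k$. Let $Y_1,\dots,Y_r$ be the irreducible components of $(\bX_\rho)_\Omega$, and let $F_j$ be the special fiber of the closure of $Y_j$ in $\bD_R$. By the proof of (a), $(\bX_\rho)_k\subset\bigcup_jF_j$. So $(*)$ gives $\dim(\bX_\rho)_k\leq\dim(\bX_\rho)_\Omega$.

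All orbits in $F_j$ have dimension at most $n$. Those of dimension $n$ form an open subset of $F_j$, which lies in $(\bX_\rho)_k$ by Proposition \ref{constant}. This subset is non-empty: $Y_j$ contains a torsion orbit by Lemma \ref{dense}, and that orbit has a reduction. By $(*)$ the subset has dimension $\dim Y_j$. This gives the opposite inequality.
\end{proof}

By Remark \ref{model}, the theorem applies to every reductive group over a field. The first assertion of the following corollary is the theorem of \cite[Proposition 2.2]{CC}.

\begin{corollary}
Let $D$ be a connected component of a reductive group $G$ over $\K$. Every stratum of $D$ is locally closed. Its dimension depends only on its label, on the based root datum of $G^{\circ}$ and on the automorphism of this datum defined by $D$.
\end{corollary}

\section{Examples}

\subsection{Bilinear forms in dimension three}\label{forms}

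Let $\bG^{\circ}=GL(3)$ and let $\sigma$ be the pinned automorphism of order $2$ that differs from the inverse transpose by an inner automorphism. The orbits in $\bD$ are the congruence classes of non-degenerate bilinear forms. By \cite[3.4]{L21}, in every characteristic there are two strata, consisting of the orbits of dimension $8$ and of dimension $6$. The second stratum is a union of two semisimple orbits if the characteristic is not $2$, and is a single unipotent orbit in characteristic $2$.

Over $\Omega$ the two orbits of dimension $6$ are those of a symmetric form and of the sum of a symplectic plane and a line. The element $g^2\in GL(3)$ has eigenvalues $(1,1,1)$ on the first and $(-1,-1,1)$ on the second. Both orbits are $2$-primary, so they reduce at a prime above $2$ to the same unipotent orbit. Thus $\bD_{(6)}$ is connected, as Theorem \ref{main} predicts.

The trace of $g^2$ takes only the values $3$ and $-1$ on $\bD_{(6)}$, so this set is disconnected over $\Z[1/2]$. Hence the description of the strata as connected components can fail over a field, and even after inverting one prime.

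\subsection{Superstrata}

Let $G$ be connected. The set $\Irr(W)$ is partitioned into families \cite[Chapter 4]{L84}. Following \cite[0.5]{L26}, a \emph{superstratum} of $G$ is the preimage of a family under $E$. The conjecture that every superstratum is locally closed is stated there and attributed to \cite{L21}.

\begin{proposition}
Let $G$ be the adjoint group of type $B_4$ over an algebraically closed field of any characteristic. Then $G$ has a superstratum that is not locally closed.
\end{proposition}
\begin{proof}
We first work in $SO(9)$ over $\Omega$. Let $s=\diag(-1,\dots,-1,1)$, whose connected centralizer is $SO(8)$. Let $u_1,u_2,u_3\in SO(8)$ be unipotent elements with Jordan types $(3,2,2,1)$, $(3,3,1,1)$ and $(4,4)$, and let $\OO_i$ be the orbit of $su_i$. These partitions increase in the dominance order, so
$$\OO_1\subset\overline{\OO_2},\qquad\OO_2\subset\overline{\OO_3}.$$

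Irreducible representations of $W(B_4)$ are labelled by ordered pairs of partitions $(\alpha;\beta)$, with
$$b_{(\alpha;\beta)}=2\sum_i(i-1)(\alpha_i+\beta_i)+|\beta|.$$
Those of $W(D_4)$ are labelled by unordered pairs, with a sign when $\alpha=\beta$. Truncated induction from $D_4$ to $B_4$ selects the ordering with the smaller value of $b$. The Springer correspondence for $SO(8)$ \cite[13.3]{Cart} gives the following table.
$$
\begin{array}{c|c|c|c|c|c}
i&u_i&E'(su_i)&E(su_i)&b&\text{symbol}\\ \hline
1&(3,2,2,1)&\{(2,2),\emptyset\}&((2,2);\emptyset)&4&(2,3\mid0)\\
2&(3,3,1,1)&\{(2,1),(1)\}&((2,1);(1))&3&(1,3\mid1)\\
3&(4,4)&\{(2),(2)\}_\pm&((2);(2))&2&(0,3\mid2)
\end{array}
$$
The last column is the symbol $(\alpha_2,\alpha_1+1\mid\beta_1)$ of $E(su_i)$. Two representations lie in the same family exactly when their symbols have the same entries, counted with multiplicity \cite[4.5]{L84}. So $\OO_1$ and $\OO_3$ lie in one superstratum $\Sigma$, and $\OO_2$ is disjoint from $\Sigma$.

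If $\Sigma$ were locally closed, $\overline\Sigma\setminus\Sigma$ would be closed. This set contains $\OO_2$, because $\OO_2\subset\overline{\OO_3}$. It would then contain $\OO_1$, a contradiction.

Now let $\fp$ be any maximal ideal of $A$. The $\OO_i$ are torsion orbits. Choose a reduction $\OO_1'$ of $\OO_1$. It lies in the special fiber of the closure of $\OO_2$. By Lemma \ref{reduction}, it lies in the closure of some reduction $\OO_2'$ of $\OO_2$. In the same way $\OO_2'$ lies in the closure of a reduction $\OO_3'$ of $\OO_3$. Reduction preserves $E$, so the same argument applies over $k$. Finally, closure relations and the values of $E$ are preserved by extension of algebraically closed fields.
\end{proof}

\end{document}
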